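# THE CONTRACTION METHOD IN BANACH SPACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drmota, Janson and Neininger proved that the Zolotarev metric $\zeta_s$ is complete on a Hilbert space, deduced a contraction theorem of order $s\le2$, and asked whether these results extend to Banach spaces. We answer both questions. Convergence in $\zeta_s$ implies weak convergence exactly when the space has a bump function of smoothness $s$. The same condition characterizes completeness, assuming the approximation property if $s>2$. The contraction theorem of order $s\le 2$ holds exactly when the space has type $p$ for all $p<s$.

We also prove contraction theorems of every order, for smooth spaces and for Hölder continuous processes in the uniform norm. In $L^p$, the method of order $s$ works if and only if $s\le p$ or $p$ is an even integer.

## 1. Introduction

After normalization, many parameters of search trees and recursive algorithms satisfy a recurrence

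$$X_n\overset d=\sum_{r=1}^K A_r^{(n)}X^{(r)}_{I_r^{(n)}}+b^{(n)},\qquad n\ge n_0. \tag{1.1}$$

Here $X_n$ and $b^{(n)}$ take values in a real separable Banach space $B$, the $A_r^{(n)}$ are random bounded operators, and the $I_r^{(n)}$ are random integers in $\{0,\dots,n\}$. The sequences $(X_j^{(r)})_j$ are copies of $(X_j)_j$, independent of each other and of the coefficients. If the coefficients converge, one expects $X_n$ to converge to a solution of

$$X\overset d=TX:=\sum_{r=1}^KA_rX^{(r)}+b. \tag{1.2}$$

The contraction method, introduced by Rösler [19], proves this by finding a metric in which $T$ contracts. In finite dimensions, the Zolotarev metric gives a general theorem of this kind [16].

Let $s>1$, $m:=\lceil s\rceil-1$ and $\alpha:=s-m$. Let $\mathcal F_s$ be the set of $f\in C^m(B,\mathbb R)$ with $\|D^mf(x)-D^mf(y)\|\le\|x-y\|^\alpha$ for all $x,y$. The Zolotarev metric is

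$$\zeta_s(X,Y):=\sup_{f\in\mathcal F_s}|\mathbb Ef(X)-\mathbb Ef(Y)|.$$

Let $\mathcal P_s$ be the set of laws with $\mathbb E\|X\|^s<\infty$. The *moments* $M_k(X):=\mathbb EX^{\otimes k}$, $1\le k\le m$, are taken in the projective tensor powers of $B$. Then $\zeta_s$ is a metric on each set $\mathcal P_{s,\mathbf z}\subseteq\mathcal P_s$ of laws with given moments $\mathbf z=(z_1,\dots,z_m)$. We also use the minimal $L^s$ metric $\ell_s$, which is complete on $\mathcal P_s$. Convergence in $\ell_s$ means weak convergence together with uniform integrability of $\|X_n\|^s$.

In their work on the profile of search trees, Drmota, Janson and Neininger proved that $\zeta_s$ is complete when $B$ is a Hilbert space, and obtained a contraction theorem for $s\le2$ [5, Theorems 5.1 and 6.1]. They left open whether these theorems hold in Banach spaces. Giné and León [8] had shown that, in Hilbert space, convergence in $\zeta_s$ implies weak convergence. This fails in some Banach spaces; see Bentkus and Rachkauskas [1].

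The closest later work is by Neininger and Sulzbach [17], who developed the method for $C[0,1]$ and $D[0,1]$, using results on moments by Janson and Kaijser [12]. Since completeness was known only for Hilbert spaces, they assume that (1.2) has a solution. They obtain weak convergence from a rate of convergence in $\zeta_s$ and a regularity condition on the paths.

We call $B$ *$s$-smooth* if $\mathcal F_s$ contains a *bump*, that is, a nonzero function with bounded support. For $s\le2$, this holds if and only if $B$ has an equivalent norm with modulus of smoothness $O(t^s)$ [6], [4, Chapters IV and V].

**THEOREM 1.1.** *Let $s>1$.*

(i) *If $B$ is $s$-smooth, then $\zeta_s$ and $\ell_s$ define the same topology on every $\mathcal P_{s,\mathbf z}$. If, in addition, $s\le2$ or $B$ has the approximation property, then $\zeta_s$ is complete on every $\mathcal P_{s,\mathbf z}$.*

(ii) *If $B$ is not $s$-smooth, then $\zeta_s$ is incomplete on some $\mathcal P_{s,\mathbf z}$. Moreover, there are $X_n$ and $X$ with laws in this set such that $\zeta_s(X_n,X)\to0$ and $\|X_n\|\to\infty$ a.s.*

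With Pisier's renorming theorem [18], it follows that $B$ is superreflexive if and only if $\zeta_s$ is complete for some $s>1$.

We turn to the recurrence. Call $(X_n)$ *$s$-admissible* if it satisfies (1.1), all $\|X_n\|$, $\|A_r^{(n)}\|$ and $\|b^{(n)}\|$ are in $L^s$, and, for all $r$, all $x\in B$ and all $l\in\mathbb N$,

$$\mathbb E\|A_r^{(n)}x-A_rx\|^s\to0,\qquad \mathbb E\|b^{(n)}-b\|^s\to0, \tag{1.3}$$

$$\limsup_n\sum_r\mathbb E\|A_r^{(n)}\|^s<1,\qquad\sum_r\mathbb E\|A_r\|^s<1, \tag{1.4}$$

$$\mathbb E\big[\mathbf 1\{I_r^{(n)}\le l\}\,\|A_r^{(n)}\|^s\big]\to0. \tag{1.5}$$

These are the conditions of [5, Theorem 6.1], except that the operators need not converge in norm.

We say that the *contraction principle of order $s$* holds in $B$ if every $s$-admissible sequence whose moments $M_1,\dots,M_m$ converge is convergent in $\ell_s$. Convergence of the moments is necessary for this conclusion. The limit is then the unique solution of (1.2) in its class $\mathcal P_{s,\mathbf z}$; see Section 5.

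Recall that $B$ has *type $p$* if $\mathbb E\|\sum\varepsilon_ix_i\|^p\le C\sum\|x_i\|^p$ for all finite families $(x_i)$, where the $\varepsilon_i$ are independent random signs.

**THEOREM 1.2.** *For $1<s\le2$, the following are equivalent.*

(i) *$B$ has type $p$ for every $p\in[1,s)$.*

(ii) *The contraction principle of order $s$ holds in $B$.*

(iii) *Equation (1.2) has a solution whenever $\sum_r\mathbb E\|A_r\|^s<1$, $\mathbb E\|b\|^s<\infty$ and $\mathbb Eb=0$.*

*If these fail, there are a number $a>0$ with $2a^s<1$ and a bounded symmetric $b$ such that $X\overset d=aX^{(1)}+aX^{(2)}+b$ has no solution at all.*

The two questions in [5] thus have different answers. In James's nonreflexive space of type 2 [11], the contraction principle holds for $1<s\le2$, although $\zeta_s$ is incomplete for every $s>1$.

Gaussian limits require $s>2$. This range was excluded in [5, Remark 6.2], because covariances cannot in general be normalized in infinite dimensions. The next theorem needs no normalization.

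**THEOREM 1.3.** *Let $s>1$. If $B$ is $s$-smooth and has the approximation property, then the contraction principle of order $s$ holds in $B$.*

For example, in a Hilbert space with $2<s\le3$, an $s$-admissible sequence converges as soon as its means converge and its covariance operators converge in trace norm. For the spaces $L^p$, Theorem 1.3 is sharp.

**THEOREM 1.4.** *Let $B=L^p[0,1]$ or $B=l^p$, with $1\le p<\infty$, and let $s>1$. Each of the following holds if and only if $s\le p$ or $p$ is an even integer:*

(i) *$\zeta_s$ is complete on every $\mathcal P_{s,\mathbf z}$;*

(ii) *on every $\mathcal P_{s,\mathbf z}$, convergence in $\zeta_s$ implies weak convergence;*

(iii) *the contraction principle of order $s$ holds.*

In $C(Q)$, where $Q=[0,1]^d$, the contraction principle fails for every $s>1$, by Theorem 1.2 and Remark 6.1. Our last result shows that bounds in a Hölder norm, of any exponent and any size, restore convergence. Give $Q$ the maximum distance, and for $0<\gamma\le1$ put

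$$[x]_\gamma:=\max\Big\{\|x\|_\infty,\ \sup_{t\ne u}\frac{|x(t)-x(u)|}{|t-u|^\gamma}\Big\},\qquad [A]_\gamma:=\sup_{[x]_\gamma\le1}[Ax]_\gamma .$$

**THEOREM 1.5.** *Let $s>1$, and let $(X_n)$ be centered and $s$-admissible in $C(Q)$. Suppose that, for some $\gamma\in(0,1]$, $\mathbb E[X_n]_\gamma^s<\infty$ for each $n$ and*

$$\sup_n\mathbb E\Big([b^{(n)}]_\gamma^s+\sum_r[A_r^{(n)}]_\gamma^s\Big)<\infty.$$

*If $s>2$, suppose also that $\mathbb EX_n(t_1)\cdots X_n(t_k)$ converges pointwise for $2\le k\le m$, and that*

$$\sup_n\mathbb E|X_n(t)-X_n(u)|^2\le C|t-u|^{2\gamma}. \tag{1.6}$$

*Then $X_n$ converges in distribution in $C(Q)$. The limit is Hölder continuous and is the unique solution of (1.2) in its class $\mathcal P_{s,\mathbf z}$.*

In contrast to [17], no rate of convergence is assumed, and the existence of the fixed point is a conclusion. On the other hand, [17] needs no Hölder bounds on the operators and also covers processes with jumps.

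**REMARK 1.1.** Two points remain open for $s>2$. We do not know whether the approximation property can be dropped from Theorems 1.1(i) and 1.3. Also, for general $B$ we give a necessary condition (Remark 6.1) and a sufficient condition for the contraction principle, but no characterization.

In Section 2 we extend $\zeta_s$ to laws with different moments. Theorem 1.1 is proved in Sections 3 and 4; the main step is a duality argument that produces a bump from an inequality between laws. Theorems 1.3, 1.2, 1.4 and 1.5 are proved in Sections 5–8, in that order.

**NOTATION.** We do not distinguish between a random variable and its law in distances. A *simple* variable has finitely many values. Random operators are measurable in the sense that $Ax$ is measurable for each $x$. We write $\|X\|_{L^s}:=(\mathbb E\|X\|^s)^{1/s}$. Positive constants $c,C$ may change from line to line.

## 2. The Zolotarev metric with free moments

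Taylor's formula gives, for $f\in\mathcal F_s$ and $0\le k\le m$,

$$\Big\|D^kf(x+h)-\sum_{j=0}^{m-k}\frac1{j!}D^{k+j}f(x)h^j\Big\|\le\|h\|^{s-k}. \tag{2.1}$$

Let $\mathcal F_s^0$ consist of those $f\in\mathcal F_s$ with $D^kf(0)=0$ for $0\le k\le m$. Such functions satisfy $\|D^kf(x)\|\le\|x\|^{s-k}$. On $\mathcal P_s$, define

$$\zeta^0(X,Y):=\sup_{f\in\mathcal F^0_s}|\mathbb Ef(X)-\mathbb Ef(Y)|,\qquad \delta(X,Y):=\sum_{k=1}^m\|M_k(X)-M_k(Y)\|,$$

and $\bar\zeta:=\zeta^0+\delta$. The $k$th term of $\delta$ is the supremum of $|\mathbb Eg(X,\dots,X)-\mathbb Eg(Y,\dots,Y)|$ over $k$-linear forms $g$ of norm at most 1.

Subtracting the Taylor polynomial at 0, we obtain, for $f\in c\mathcal F_s$,

$$|\mathbb Ef(X)-\mathbb Ef(Y)|\le c\,\zeta^0(X,Y)+\max_{1\le k\le m}\|D^kf(0)\|\,\delta(X,Y). \tag{2.2}$$

In particular, $\bar\zeta=\zeta_s$ on each $\mathcal P_{s,\mathbf z}$, and these sets are closed for $\bar\zeta$. The mean value theorem and Hölder's inequality give, as in [5, Lemma 5.7],

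$$\bar\zeta(X,Y)\le C(1+\|X\|_{L^s}+\|Y\|_{L^s})^{s-1}\ell_s(X,Y). \tag{2.3}$$

Let $\mathcal A_s$ be the algebra of $C^m$ functions whose derivatives of orders $0,\dots,m$ are bounded and whose $m$th derivative is $\alpha$-Hölder. It decreases with $s$ and is stable under composition with smooth real functions. By (2.1), it contains every bump in $\mathcal F_s$. It also contains $\cos\lambda$ and $\sin\lambda$ for $\lambda\in B^*$. Hence $\bar\zeta$ is a metric, and characteristic functionals converge along every $\bar\zeta$-Cauchy sequence.

**LEMMA 2.1.** *Let $a_1,\dots,a_K$ be bounded operators, let $\beta\in B$, and put $\Lambda:=1+\|\beta\|+\sum\|a_r\|$. Let $U_r,V_r$, $1\le r\le K$, be independent, with $L^s$ norms at most $R$, where $R\ge1$. Put*

$$S:=\beta+\sum_r a_rU_r,\quad S':=\beta+\sum_r a_rV_r,\quad \Delta:=(R\Lambda)^{s-1}\sum_r\|a_r\|\,\delta(U_r,V_r).$$

*Then, with $C$ depending only on $s$,*

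$$\zeta^0(S,S')\le\sum_r\|a_r\|^s\zeta^0(U_r,V_r)+\Delta,\qquad\delta(S,S')\le C\Delta.$$

**PROOF.** We use Lindeberg's device of replacing $U_r$ by $V_r$ one at a time. At step $r$, the sum $W$ of the other terms satisfies $\|W\|_{L^s}\le R\Lambda$.

Let $f\in\mathcal F_s^0$. Given $W$, the function $x\mapsto f(W+a_rx)$ lies in $\|a_r\|^s\mathcal F_s$. For $1\le k\le m$, its $k$th derivative at 0 has norm at most $\|W\|^{s-k}\|a_r\|^k$, whose mean is at most $(R\Lambda)^{s-1}\|a_r\|$. The first inequality follows from (2.2).

For the second, let $g$ be $j$-linear with $j\le m$ and $\|g\|\le1$, and expand $g(W+a_rx,\dots,W+a_rx)$. Each term of degree $k\ge1$ in $x$ has norm at most $\|W\|^{j-k}\|a_r\|^k$, and the same estimate applies. □

The distances $\zeta^0$ and $\delta$ are convex under mixtures. We may therefore apply Lemma 2.1 conditionally on random coefficients and then take expectations.

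## 3. Smooth spaces

In this section, $B$ is $s$-smooth. Making a bump homogeneous and then convex, as we do below, is a standard idea in renorming theory [4, 6].

Translate and dilate a bump, and compose it with a smooth real function. This gives $\chi\in\mathcal A_s$ and $r\in(0,1)$ such that $0\le\chi\le1$, $\chi(x)=1$ for $\|x\|\le r$, and $\chi(x)=0$ for $\|x\|\ge1$. The function $\eta(x):=\chi(rx/2)(1-\chi(x))$ equals 1 for $1\le\|x\|\le2$ and vanishes unless $r\le\|x\|\le2/r$. For $J\in\mathbb Z\cup\{-\infty\}$, put

$$\psi_J(x):=\sum_{j\ge J}2^{js}\eta(2^{-j}x),\qquad\psi:=\psi_{-\infty}.$$

The $m$th derivatives of the summands have a common Hölder constant, and each point lies in the support of a bounded number of summands. Also $\|D^k\psi_J(x)\|\le C\|x\|^{s-k}$ for $x\ne0$ and $k\le m$, so these derivatives exist and vanish at 0. Hence, with $C$ independent of $J$,

$$\psi_J\in C\mathcal F_s^0,\qquad\psi_J(x)\ge2^{-s}\|x\|^s\,\mathbf 1\{\|x\|\ge2^J\}. \tag{3.1}$$

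**LEMMA 3.1.** *Suppose that $s\le2$ or that $B$ has the approximation property. There are finite-dimensional subspaces $E_k$ and functions $f_k\in C\mathcal F_s^0$ such that $f_k\to0$ pointwise and $f_k(x)\ge c\operatorname{dist}(x,E_k)^s$. The constants do not depend on $k$.*

**PROOF.** Suppose first that $B$ has the approximation property. It is $\min(s,2)$-smooth, hence reflexive. By Grothendieck's theorem [14, Theorem 1.e.15], there are finite rank operators $P_k$ of norm at most 1 with $P_kx\to x$ for all $x$. Take $E_k:=P_kB$ and $f_k(x):=\psi(x-P_kx)$.

Now let $s\le2$. Choose increasing $E_k$ with dense union, and define

$$f_k(x):=\inf\{\mathbb E\psi(x+W):W\text{ simple},\ \mathbb EW\in E_k\}.$$

Taking mixtures shows that $f_k$ is convex. By (3.1) and Jensen's inequality,

$$c\operatorname{dist}(x,E_k)^s\le f_k(x)\le C\operatorname{dist}(x,E_k)^s.$$

Thus $f_k$ is continuous and tends to 0 pointwise. The inequality $\psi(x+h)+\psi(x-h)\le2\psi(x)+C\|h\|^s$ is preserved by averages and infima, so it holds for $f_k$ too.

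Choose a subgradient $\lambda_x$ of $f_k$ at each $x$, and put $R_x(h):=f_k(x+h)-f_k(x)-\lambda_x(h)$. Then $R_x\ge0$ and $R_x(h)+R_x(-h)\le C\|h\|^s$. Hence $Df_k(x)=\lambda_x$. For $\|h\|=\|u\|$,

$$(\lambda_{x+u}-\lambda_x)(h)=R_x(u+h)-R_x(u)-R_{x+u}(h)\le C\|u\|^s.$$

So $\|\lambda_{x+u}-\lambda_x\|\le C\|u\|^{s-1}$. Finally, $f_k$ attains its minimum value 0 at the origin, so $Df_k(0)=0$. □

Part (i) of Theorem 1.1 is contained in the following statement.

**THEOREM 3.1.** *The metrics $\bar\zeta$ and $\ell_s$ define the same topology on $\mathcal P_s$. Under the assumption of Lemma 3.1, $\bar\zeta$ is complete.*

**PROOF.** We follow the outline of [5, Section 5]. Let $(X_n)$ be $\bar\zeta$-Cauchy. If $f_k\in C\mathcal F_s^0$ and $f_k\to0$ pointwise, then

$$\lim_{k\to\infty}\sup_n|\mathbb Ef_k(X_n)|=0. \tag{3.2}$$

Indeed, dominated convergence applies for each fixed $n$. The upper limit in (3.2) is therefore at most $C\sup_{n\ge N}\zeta^0(X_n,X_N)$ for every $N$. Taking $f_k=\psi_k$ shows that $\|X_n\|^s$ is uniformly integrable.

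Suppose that $\bar\zeta(X_n,X)\to0$, and let $G\subseteq B$ be open. Cover $G$ by countably many open balls $B(x_i,r\varepsilon_i)$ such that $B(x_i,\varepsilon_i)\subseteq G$. The functions

$$1-\prod_{i\le k}\big(1-\chi((x-x_i)/\varepsilon_i)\big)$$

belong to $\mathcal A_s$ and increase to $\mathbf 1_G$. By (2.2), $\liminf\mathbb P(X_n\in G)\ge\mathbb P(X\in G)$. So $X_n\to X$ weakly, and hence in $\ell_s$. The converse follows from (2.3).

For completeness, apply (3.2) to the functions of Lemma 3.1. This gives $\sup_n\mathbb E\operatorname{dist}(X_n,E_k)^s\to0$. Since $(X_n)$ is bounded in $L^s$, for every $\varepsilon>0$ there is a compact ball in some $E_k$ whose $\varepsilon$-neighborhood contains each $X_n$ with probability at least $1-\varepsilon$. Thus $(X_n)$ is tight [5, Lemma 4.3]. A subsequence converges in $\ell_s$, hence in $\bar\zeta$, and then so does the whole sequence. □

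## 4. Spaces without a smooth bump

**LEMMA 4.1.** *Suppose that $B$ is not $s$-smooth. For all $\varepsilon,R>0$, there are simple symmetric variables $U,V$ with the same moments of orders $1,\dots,m$ such that*

$$\|V\|\ge R\quad\text{a.s.},\qquad\mathbb E\|U\|^s+\zeta_s(U,V)<\varepsilon.$$

**PROOF.** By homogeneity, we may take $R=1$. Symmetry can be obtained afterwards by multiplying by an independent random sign. Suppose that no such pair exists. We construct a bump in three steps.

*Step 1: a single test function.* Let $\mathcal C$ be the convex set of pairs of laws of simple variables $U,V$ with $\|V\|\ge1$. Let $\mathcal C_0$ be the convex subset on which the moments agree. Put

$$\Gamma(f;U,V):=\mathbb Ef(V)-\mathbb Ef(U)+\mathbb E\|U\|^s.$$

Our assumption says that $\inf_{\mathcal C_0}\sup_{f\in\mathcal F_s^0}\Gamma\ge\varepsilon$.

The convex set $\mathcal F_s^0$ is compact for pointwise convergence. To see this, use Tychonoff's theorem to pass from a given net to a subnet along which all values $D^kf(x)(h_1,\dots,h_k)$, $0\le k\le m$, converge. The limits are bounded multilinear forms satisfying (2.1). They are therefore the derivatives of the limit function, which belongs to $\mathcal F^0_s$.

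The function $\Gamma$ is affine in $f$ and in the pair of laws, and continuous in $f$. By the minimax theorem [7], there is one $f\in\mathcal F_s^0$ with $\Gamma(f;U,V)\ge\varepsilon$ on all of $\mathcal C_0$.

*Step 2: removing the moment constraint.* Put $\Phi(x):=(x,x^{\otimes2},\dots,x^{\otimes m})$, and let $\mathcal W$ be the linear span of $\Phi(B)$, with no topology. Define the convex function

$$q(w):=\inf\{\Gamma(f;U,V):(U,V)\in\mathcal C,\ \mathbb E\Phi(V)-\mathbb E\Phi(U)=w\},\qquad w\in\mathcal W.$$

The convex set $\{q<\infty\}$ contains the symmetric set of differences $\Phi(y)-\Phi(y')$ with $\|y\|,\|y'\|\ge1$. These differences span $\mathcal W$. Indeed, for $x\ne0$, Lagrange interpolation expresses both $\Phi(x)$ and $\Phi(0)=0$ as affine combinations of $m+1$ vectors $\Phi(t_ix)$ with $\|t_ix\|\ge1$.

Thus $\{q<\infty\}$ is absorbing, and $\varepsilon\le q(0)<\infty$. It follows that $q$ never equals $-\infty$, and that its directional derivative at 0 is finite and sublinear. The Hahn–Banach theorem gives a linear form $\lambda$ on $\mathcal W$ with $q\ge\varepsilon+\lambda$.

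Put $P:=\lambda\circ\Phi$ and $g:=f-P$. Here $P$ is a polynomial of degree at most $m$, not yet known to be continuous. Taking constant $U=x$ and $V=y$, we obtain

$$g(y)-g(x)+\|x\|^s\ge\varepsilon,\qquad x\in B,\ \|y\|\ge1. \tag{4.1}$$

*Step 3: the bump.* Since $g(0)=0$, (4.1) gives $g(y)\ge\varepsilon$ for $\|y\|\ge1$. Fixing $y$ gives $g(x)\le C+\|x\|^s$. Thus $g$, and with it $P$, is bounded on $\{1\le\|x\|\le2\}$. By interpolation along rays, each homogeneous part of $P$ is bounded on the unit sphere. By polarization, $P$ is continuous, and so $g\in\mathcal F_s$.

Take a smooth real function $\theta$ with $\theta(0)=1$ and $\theta=0$ on $[\varepsilon,\infty)$. Then $\theta\circ g$ equals 1 at the origin and vanishes outside the unit ball. The derivatives of $g$ up to order $m$ are bounded on bounded sets, so $\theta\circ g\in\mathcal A_s$. Hence $B$ is $s$-smooth, a contradiction. □

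**PROOF OF THEOREM 1.1(ii).** By Lemma 4.1, choose independent symmetric variables $U_k,V_k$, $k\ge1$, such that $U_k$ and $V_k$ have the same moments and

$$\|V_k\|\ge k,\qquad\|U_k\|_{L^s}\le2^{-k},\qquad\zeta_s(U_k,V_k)\le2^{-k}.$$

Put

$$X:=\sum_kU_k,\qquad X_n:=V_n+\sum_{k\ne n}U_k,\qquad S_n:=\sum_{k\le n}V_k+\sum_{k>n}U_k.$$

By Lemma 2.1, all these laws lie in the same $\mathcal P_{s,\mathbf z}$, and both $\zeta_s(X_n,X)$ and $\zeta_s(S_n,S_{n-1})$ are at most $2^{-n}$. Also $\|X_n\|\ge n-\sum_k\|U_k\|\to\infty$ a.s.

The sequence $(S_n)$ is Cauchy. If it had a limit $S$, the characteristic functionals of $\sum_{k\le n}V_k$ would converge to that of $S$. For independent symmetric summands, this implies a.s. convergence of the series, by the Itô–Nisio theorem [10]. That is impossible, since $\|V_k\|\ge k$. □

## 5. Contraction method for smooth spaces

Let $(X_n)$ be $s$-admissible, for the moment in an arbitrary $B$. For finitely many $n$, replace (1.1) by the trivial recurrence with $A_r^{(n)}=0$ and $b^{(n)}\overset d=X_n$. We may then assume, here and below, that (1.1) holds for all $n\ge0$ and that

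$$\sup_n\sum_r\mathbb E\|A_r^{(n)}\|^s\le\rho<1. \tag{5.1}$$

For a sequence $\mathbf Y=(Y_j)$, let $T_n\mathbf Y$ denote the right-hand side of (1.1) with $Y_j$ in place of $X_j$. For a constant sequence, write $T_nY$.

**LEMMA 5.1.** *Let $1\le q\le s$. If $Y_j\to Y$ in $(\mathcal P_q,\ell_q)$, then $\ell_q(T_n\mathbf Y,TY)\to0$.*

**PROOF.** Realize the variables so that $\varepsilon_j:=\mathbb E\|Y_j-Y\|^q\to0$, and use independent copies of this realization. By (1.5) and (5.1),

$$\mathbb E\|A_r^{(n)}(Y_{I_r^{(n)}}-Y)\|^q\le\mathbb E\big[\|A_r^{(n)}\|^q\varepsilon_{I_r^{(n)}}\big]\to0.$$

Conditioning on $Y$ and using (1.3) and dominated convergence gives $\mathbb E\|(A_r^{(n)}-A_r)Y\|^q\to0$. Finally, $b^{(n)}\to b$ in $L^q$. □

In particular, if $X_n\to X$ in $\ell_1$, then $X$ solves (1.2). Two solutions $X,Y$ in the same $\mathcal P_{s,\mathbf z}$ have the same law, because Lemma 2.1 gives $\zeta_s(X,Y)\le\sum_r\mathbb E\|A_r\|^s\,\zeta_s(X,Y)$.

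The proofs in [5, 16, 17] compare $X_n$ with a fixed point. The next lemma does without one.

**LEMMA 5.2.** *In any $B$, an $s$-admissible sequence that is bounded in $L^s$ and has convergent moments is $\bar\zeta$-Cauchy.*

**PROOF.** For $Y\in\mathcal P_s$, put

$$\omega(Y):=\limsup_n\zeta^0(X_n,Y),\qquad e(Y):=\limsup_n\delta(X_n,Y).$$

Suppose that $Y$ and all $X_n$ have $L^s$ norm at most $R$, where $R\ge1$. Apply Lemma 2.1 conditionally to compare $X_n\overset d=T_n\mathbf X$ with $T_nY$.

The variables $\Lambda_n:=1+\|b^{(n)}\|+\sum_r\|A_r^{(n)}\|$ are bounded in $L^s$. By (1.5) and Hölder's inequality, the terms with $I_r^{(n)}\le l$ therefore contribute $o(1)$, for every fixed $l$. Also $\bar\zeta(T_nY,TY)\to0$, by Lemma 5.1 and (2.3). Hence

$$\omega(TY)\le\rho\,\omega(Y)+CR^{s-1}e(Y),\qquad e(TY)\le CR^{s-1}e(Y).$$

For fixed $i$, the variables $T^iX_j$ are bounded in $L^s$ uniformly in $j$. Iterating gives

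$$\omega(T^kX_j)\le\rho^k\omega(X_j)+C_k\,e(X_j),$$

with $C_k$ independent of $j$. Now $\omega(X_j)$ is bounded, and $e(X_j)\to0$ because the moments converge. Letting $j\to\infty$ and then $k\to\infty$ shows that $\inf_Y\omega(Y)=0$. By the triangle inequality, $(X_n)$ is Cauchy for $\zeta^0$. It is Cauchy for $\delta$ by assumption. □

**PROOF OF THEOREM 1.3.** Let $(X_n)$ be $s$-admissible with convergent moments, and put $u_n:=\max_{j\le n}\zeta^0(X_j,0)<\infty$. By (3.1), $\mathbb E\|X_j\|^s\le Cu_n$ for $j\le n$.

Apply Lemma 2.1 conditionally, with all $V_r=0$. Since $\delta(X_j,0)$ is bounded, we obtain, for $j\le n$,

$$\zeta^0(X_j,0)\le\mathbb E\|b^{(j)}\|^s+\rho u_n+C(1+u_n)^{1-1/s}.$$

Taking the maximum over $j\le n$ shows that $(u_n)$ is bounded. So $(X_n)$ is bounded in $L^s$. It is $\bar\zeta$-Cauchy by Lemma 5.2, and converges in $\ell_s$ by Theorem 3.1. □

## 6. Contraction method and type

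We use the usual expansion of (1.1) along a tree; compare [20]. Attach to each word $v$ over $\{1,\dots,K\}$ an independent copy of the whole family of coefficients. For fixed $n$, put $N_\varnothing:=n$, let $L_\varnothing$ be the identity, and set

$$N_{vr}:=I_r^{(N_v)}(v),\qquad L_{vr}:=L_vA_r^{(N_v)}(v),\qquad b_v:=b^{(N_v)}(v).$$

Iterating (1.1) and (5.1) gives

$$X_n\overset d=X_{n,k}+\sum_{|v|=k}L_vX_{N_v}^{(v)},\qquad X_{n,k}:=\sum_{|v|<k}L_vb_v,\qquad\sum_{|v|=k}\mathbb E\|L_v\|^s\le\rho^k. \tag{6.1}$$

Here the $(X_j^{(v)})_j$ are further independent copies of $(X_j)_j$. Let $\mathcal G_k$ be the $\sigma$-field generated by the coefficients at words of length less than $k$.

**PROOF OF THEOREM 1.2.** (i)⇒(ii). Here $m=1$, and we assume that $x_n:=\mathbb EX_n$ converges. The sequence $X_n-x_n$ satisfies (1.1) with $b^{(n)}$ replaced by

$$b^{(n)}+\sum_rA_r^{(n)}x_{I_r^{(n)}}-x_n.$$

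This converges in $L^s$, by the proof of Lemma 5.1. So we may assume that $\mathbb EX_n=0$, and then $\mathbb Eb^{(n)}=0$.

Choose $p<s$ so close to $s$ that $\kappa:=K^{s/p-1}\rho<1$. For independent centered $\xi_1,\dots,\xi_N$, symmetrization, Kahane's inequality [13] and type $p$ give

$$\mathbb E\Big\|\sum\xi_i\Big\|^s\le C\,\mathbb E\Big(\sum\|\xi_i\|^p\Big)^{s/p}\le CN^{s/p-1}\sum\mathbb E\|\xi_i\|^s.$$

Applying this conditionally on $\mathcal G_k$, with $N=K^k$, yields

$$\mathbb E\Big\|\sum_{|v|=k}L_vb_v\Big\|^s\le C\kappa^k,\qquad\mathbb E\Big\|\sum_{|v|=k}L_vX^{(v)}_{N_v}\Big\|^s\le C\kappa^k\max_{j\le n}\mathbb E\|X_j\|^s.$$

By the second bound, $\ell_s(X_n,X_{n,k})\to0$ as $k\to\infty$, for each $n$. By the first, $\ell_s(X_n,X_{n,k})\le C\kappa^{k/s}$ uniformly in $n$.

We have $X_{n,0}=0$ and $X_{n,k+1}\overset d=T_n((X_{j,k})_j)$. So Lemma 5.1 shows by induction that $X_{n,k}$ converges in $\ell_s$ as $n\to\infty$, for each $k$. Hence $(X_n)$ is $\ell_s$-Cauchy, and it converges.

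(ii)⇒(iii). Apply (ii) to the centered sequence $X_n=T^n0$, with $I_r^{(n)}=n-1$.

(iii)⇒(i). Suppose that the supremum $p$ of the types of $B$ is less than $s$. By the Maurey–Pisier theorem [15], for each $k$ there are vectors $x_{k,i}$, $1\le i\le4^k$, such that, for all real $c_i$,

$$\Big(\sum|c_i|^p\Big)^{1/p}\le\Big\|\sum c_ix_{k,i}\Big\|\le2\Big(\sum|c_i|^p\Big)^{1/p}.$$

Let the $\xi_k$ be independent, with $\xi_k$ uniform on the vectors $\pm x_{k,i}$. Choose $q\in(p,s)$, and put

$$a:=2^{-1/q},\qquad b:=\sum_{k\ge1}k^{-2}\xi_k.$$

Then $2a^s<1$, and $b$ is bounded and symmetric.

Suppose that $X\overset d=aX^{(1)}+aX^{(2)}+b$. Iterating $k+1$ times gives $X\overset d=Z_k+Z_k'$, where $Z_k$ is $a^kk^{-2}$ times a sum of $2^k$ independent copies of $\xi_k$, and $Z_k'$ is independent of $Z_k$. With probability at least $1-\binom{2^k}{2}4^{-k}\ge1/2$, these copies have distinct indices $i$. In that case,

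$$\|Z_k\|\ge t_k:=k^{-2}2^{k(1/p-1/q)}.$$

Since $Z_k$ is symmetric, $\mathbb P(\|X\|\ge t_k)\ge\frac12\mathbb P(\|Z_k\|\ge t_k)\ge\frac14$ for all $k$. This is impossible, because $t_k\to\infty$. The same example proves the last assertion of the theorem. □

**REMARK 6.1.** For $s>2$, the contraction principle forces type 2, by the classical argument for the central limit theorem [9]. Let $\sum\|x_i\|^2=1$ with $x_i\neq0$, and let $\xi$ take each value $\pm x_i/\|x_i\|$ with probability $\|x_i\|^2/2$. Let $X_n$ be $2^{-n/2}$ times a sum of $2^n$ independent copies of $\xi$. This sequence is $s$-admissible, with $A_1=A_2=2^{-1/2}$. Expanding the tensor powers shows that its moments converge.

A limit must be Gaussian with covariance $\sum x_i\otimes x_i$. By [10], $\sum g_ix_i$ then converges a.s. for independent standard normal $g_i$. Convergence of all such series is equivalent to type 2.

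## 7. The spaces $L^p$

**LEMMA 7.1.** *Suppose that $p\ge1$ is not an even integer. For every $\varepsilon>0$, there are simple real variables $\xi,\xi'$ with the same moments up to order $m$ such that $\mathbb E|\xi|^p=1$ and $\mathbb E|\xi'|^p\le\varepsilon$.*

**PROOF.** For $1\le i\le m$, choose a signed measure $\sigma_i$ on $\{1,\dots,m\}$ with $\int y^l\,d\sigma_i=\mathbf 1\{l=i\}$ for $1\le l\le m$. Replace $\sigma_i$ by $t^{-i}$ times its image under $y\mapsto ty$. This preserves the identities and multiplies $\int y^{p/2}d|\sigma_i|$ by $t^{p/2-i}$. Since $p/2\ne i$, this factor can be made arbitrarily small.

Summing over $i$, we obtain a finitely supported signed measure $\sigma$ on $(0,\infty)$ with $\int y^l\,d\sigma=1$ for $1\le l\le m$ and $\int y^{p/2}d|\sigma|\le\varepsilon$. Let $\nu$ be $\sigma^-$ plus a unit mass at 1, and let $\nu':=\sigma^+$. These measures have equal moments of orders $1,\dots,m$.

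Multiply both by the same small constant, and complete them to probability measures by atoms at 0. Let $\xi,\xi'$ be symmetric variables whose squares have these laws. Their moments agree up to order $m$, and $\mathbb E|\xi'|^p\le\varepsilon\,\mathbb E|\xi|^p$. A common rescaling finishes the proof. □

**PROOF OF THEOREM 1.4.** The space $B$ has the approximation property. For $p>1$, a multiple of $\|x\|^p$ lies in $\mathcal F_p$, and for even $p$ this function is a polynomial [2], [4, Section V.1]. Composing with a cutoff shows that $B$ is $s$-smooth if $s\le p$ or $p$ is even. Then (i)–(iii) hold, by Theorems 1.1 and 1.3.

Now let $s>p$, with $p$ not an even integer. It suffices to disprove (iii), since then $B$ is not $s$-smooth by Theorem 1.3, and Theorem 1.1(ii) applies. We may take $B=l^p$, because $L^p[0,1]$ has a projection of norm 1 onto an isometric copy of $l^p$.

Choose $q\in(p,s)$, and put $a:=2^{-1/q}$ and $\kappa:=2^{1/p}a>1$. Let $\xi_k,\xi_k'$ be given by Lemma 7.1 with $\varepsilon=k^{-p}$. Take independent copies $\xi_{k,w}$, indexed by words $w$ over $\{1,2\}$, and put

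$$Z_{k,j}:=\Big(2^{-j}\sum_{|w|=j}|\xi_{k,w}|^p\Big)^{1/p}.$$

Define $Z'_{k,j}$ in the same way from $\xi_k'$. For fixed $k$, these variables are uniformly bounded. As $j\to\infty$, $Z_{k,j}\to1$ and $Z'_{k,j}$ tends to a constant at most $1/k$, in probability. We can therefore choose $h_k\ge1$ so large that

$$\mathbb P(Z_{k,h_k}\ge\tfrac12)\ge\tfrac12,\qquad\kappa^{-h_k}\|\xi_k\|_{L^s}\le\frac1k,\qquad\max_{j\le h_k}\kappa^{j-h_k}\|Z'_{k,j}\|_{L^s}\le\frac2k. \tag{7.1}$$

Index the unit vectors of $l^p$ as $e_{k,w}$, with $k\ge1$ and $|w|\le h_k$. For $r=1,2$, let $A_re_{k,w}:=a\,e_{k,rw}$ if $|w|<h_k$, and $A_re_{k,w}:=0$ otherwise. Put $n_1:=1$ and $n_{k+1}:=n_k+h_k+2$. Let $b^{(n_k)}:=\kappa^{-h_k}\xi_ke_{k,\varnothing}$, and let $b^{(n)}:=0$ for all other $n$. Define $X_0:=0$ and

$$X_n\overset d=A_1X_{n-1}^{(1)}+A_2X^{(2)}_{n-1}+b^{(n)}.$$

This sequence is $s$-admissible, since $2a^s<1$ and $b^{(n)}\to0$ in $L^s$. By induction, $X_{n_k+h_k+1}=0$ and

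$$X_{n_k+j}\overset d=\kappa^{-h_k}a^j\sum_{|w|=j}\xi_{k,w}e_{k,w},\qquad0\le j\le h_k.$$

The norm of this vector is $\kappa^{j-h_k}Z_{k,j}$. By the first part of (7.1), $(X_n)$ does not converge in distribution.

Replacing the $\xi_{k,w}$ by copies of $\xi_k'$ leaves $M_1,\dots,M_m$ unchanged. By (7.1), it gives a variable of $L^s$ norm at most $2/k$. Hence the moments of $X_n$ converge to 0, and (iii) fails. □

## 8. Contraction method for continuous functions

Contraction in the uniform norm, together with boundedness in one Hölder norm, gives contraction in Hölder norms of small exponent. We combine this with an estimate in $l^p$, for large $p$, to prove tightness. A particular Hölder continuous fixed point was constructed by chaining in [3].

The first lemma is a standard interpolation inequality.

**LEMMA 8.1.** *Let $0<\theta<1$ and $\varepsilon=\theta\gamma$. Every bounded operator $A$ on $C(Q)$ with $[A]_\gamma<\infty$ satisfies $[A]_\varepsilon\le C\|A\|^{1-\theta}[A]_\gamma^\theta$.*

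**PROOF.** Let $A\ne0$, $[x]_\varepsilon\le1$ and $h>0$. Write $x=y+z$ with $\|y\|_\infty\le Ch^\varepsilon$ and $[z]_\gamma\le Ch^{\varepsilon-\gamma}$. For $h\le1$, take for $z$ a mollification at scale $h$ of a Hölder extension of $x$. For $h>1$, take $z=0$. With $r=|t-u|$,

$$|Ax(t)-Ax(u)|\le C\big(\|A\|h^\varepsilon+[A]_\gamma h^{\varepsilon-\gamma}r^\gamma\big).$$

The same bound with $r=1$ holds for $\|Ax\|_\infty$. Choose $h=r([A]_\gamma/\|A\|)^{1/\gamma}$. □

The second is an inequality of Rosenthal type; compare [13, Section 10.2]. Let $|\cdot|_p$ be the $l^p$ norm on $\mathbb R^N$.

**LEMMA 8.2.** *Let $p>\max(s,2)$, and let $\xi_j=(\xi_{j,i})_{i\le N}$ be finitely many independent centered vectors in $L^s$. With $C=C(s,p)$,*

$$\mathbb E\Big|\sum_j\xi_j\Big|_p^s\le C\sum_j\mathbb E|\xi_j|_p^s+C\Big(\sum_j\sigma_j^2\Big)^{s/2},\qquad\sigma_j^p:=\sum_i(\mathbb E\xi_{j,i}^2)^{p/2}.$$

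*For $s\le2$, the last term may be omitted.*

**PROOF.** For $s\le2$, use that $l^p$ has type $s$. Let $s>2$. We have

$$|w+x|_p^s\le|w|_p^s+\lambda_w(x)+C|w|_p^{s-p}\sum_i|w_i|^{p-2}x_i^2+C|x|_p^s,$$

where $\lambda_w$ is the derivative of $|\cdot|_p^s$ at $w$, and the third term is 0 if $w=0$. For $|x|_p\le|w|_p$, this follows from the concavity of $t^{s/p}$ and Taylor's formula for each $|w_i+x_i|^p$. For $|x|_p>|w|_p$, it is immediate.

Let $S_j$ be the partial sums and $S$ the full sum. By Hölder's inequality,

$$\mathbb E|S_j|_p^s\le\mathbb E|S_{j-1}|_p^s+C\sigma_j^2\,\mathbb E|S_{j-1}|_p^{s-2}+C\,\mathbb E|\xi_j|_p^s.$$

By Jensen's inequality, $\mathbb E|S_{j-1}|_p^{s-2}\le(\mathbb E|S|_p^s)^{1-2/s}$. Sum over $j$ and apply Young's inequality. □

**PROOF OF THEOREM 1.5.** *Step 1: contraction in a Hölder norm.* Put $H:=\sup_n\sum_r\mathbb E[A_r^{(n)}]_\gamma^s$. Choose $\theta\in(0,1)$ so small that $\kappa:=\rho^{1-\theta}H^\theta<1$, and put $\varepsilon:=\theta\gamma$. In (6.1), we have $\sum_{|v|=k}\mathbb E[L_v]_\gamma^s\le H^k$. Lemma 8.1 and Hölder's inequality give

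$$\sum_{|v|=k}\mathbb E[L_v]_\varepsilon^s\le C\kappa^k, \tag{8.1}$$

uniformly in $n$ and $k$.

For $\lambda\in C(Q)^*$, put $[\lambda]:=\sup\{|\lambda(x)|:[x]_\varepsilon\le1\}$. If $s>2$, let $G_n$ be the centered Gaussian process with the covariance of $X_n$. The variances at 0 are bounded, so (1.6) and Kolmogorov's continuity criterion give $\sup_n\mathbb E[G_n]_\varepsilon^2<\infty$. Hence

$$\mathbb E\lambda(X_n)^2=\mathbb E\lambda(G_n)^2\le C[\lambda]^2. \tag{8.2}$$

*Step 2: a uniform bound.* Fix $p>\max(s,2,2d/\varepsilon)$. Let $\mathcal J$ be the set of maps $J=(\lambda_1,\dots,\lambda_N)$, with $N$ arbitrary, $\lambda_i\in C(Q)^*$ and $\sum[\lambda_i]^p\le1$. Since $|Jx|_p\le[x]_\varepsilon\le[x]_\gamma$, the numbers

$$u_n:=\max_{j\le n}\sup_{J\in\mathcal J}\mathbb E|JX_j|_p^s$$

are finite.

Apply $J\in\mathcal J$ to (6.1). By (8.1) and the assumption on $b^{(n)}$, we have $\mathbb E|JX_{n,k}|_p^s\le C_k$, uniformly in $n$ and $J$. Given $\mathcal G_k$, the vectors $\xi_v:=JL_vX_{N_v}^{(v)}$, $|v|=k$, are independent and centered. Moreover, $JL_v\in[L_v]_\varepsilon\,\mathcal J$. So

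$$\mathbb E\big(|\xi_v|_p^s\mid\mathcal G_k\big)\le[L_v]_\varepsilon^s\,u_n,$$

and, if $s>2$, (8.2) gives $\sigma_v\le C[L_v]_\varepsilon$.

Lemma 8.2 and (8.1) now yield $u_n\le C\kappa^ku_n+C_k$, with $C$ independent of $k$ and $n$. Choosing $k$ with $C\kappa^k\le1/2$ shows that $(u_n)$ is bounded.

*Step 3: tightness.* Consider the functional $x\mapsto x(0)$, together with all functionals

$$x\mapsto2^{j\varepsilon/2}(x(t)-x(u)),$$

where $j\ge0$ and $t,u$ are neighbors in the grid $2^{-j}\mathbb Z^d\cap Q$. At level $j$, there are $O(2^{jd})$ of them, each with $[\lambda]\le2^{-j\varepsilon/2}$. By the choice of $p$, $\sum_\lambda[\lambda]^p<\infty$. Dyadic chaining gives $[x]_{\varepsilon/2}\le C\sup_\lambda|\lambda(x)|$ for $x\in C(Q)$. By Step 2 and monotone convergence,

$$\sup_n\mathbb E[X_n]_{\varepsilon/2}^s<\infty. \tag{8.3}$$

Thus $(X_n)$ is tight in $C(Q)$ and bounded in $L^s$. Since $m<s$, it is relatively compact for $\ell_m$.

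*Step 4: convergence.* Any two $\ell_m$-limit points $X,Y$ have the same mixed moments of orders $k\le m$. Let $P_j$ be multilinear interpolation on the $j$th dyadic grid. Then $M_k(P_jX)=M_k(P_jY)$. Since $\|P_j\|=1$ and $P_jx\to x$ for all $x$, it follows that $M_k(X)=M_k(Y)$; see also [12]. As $M_k$ is continuous for $\ell_m$, the moments $M_k(X_n)$ converge.

By Lemma 5.2, $(X_n)$ is $\bar\zeta$-Cauchy, so its characteristic functionals converge. It therefore has only one limit point $X$, and $X_n\to X$ in $\ell_m$. By (8.3) and Fatou's lemma, $\mathbb E[X]^s_{\varepsilon/2}<\infty$. By the observations after Lemma 5.1, $X$ solves (1.2) and is the only solution in its class $\mathcal P_{s,\mathbf z}$. □
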